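# The Yang–Mills–Higgs matrix model on curved fuzzy geometries: the spectral action to all orders, with optimal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pérez-Sánchez computed the spectral action of a Yang–Mills–Higgs matrix spectral triple up to degree four, over a flat Riemannian fuzzy base of dimension four. We treat curved bases of every even dimension and signature, to all orders. We characterize the functions $f$ for which each of the four sectors of $\operatorname{Tr}f(D)$ is non-negative. In every even degree, the Yang–Mills sector is bounded above and below by a Laplacian-weighted Yang–Mills functional, uniformly in the matrix size. The upper constants are optimal, both for general bases and for flat four-dimensional ones. For general bases we also find the optimal bound on the gauge–Higgs coupling in every degree.

## 1. Introduction

The spectral action of Chamseddine and Connes [6] produces gauge and Higgs fields from a single Dirac operator. If the manifold is replaced by one of Barrett's fuzzy geometries [2], that operator becomes a matrix, and the integral over geometries becomes a multimatrix model [3]. The article [9] reviews these models, and [7] is a recent study of their coupling to matter. Their action without gauge and Higgs fields was expanded in chord diagrams in [11], explicitly up to degree four in dimension four.

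Gauge and Higgs fields were added by Pérez-Sánchez [12]. The main result there, [12, Thm. 6.1], splits the action into Yang–Mills, Higgs, gauge–Higgs and Laplacian sectors, and asserts positivity for three of them. It assumes a flat, Riemannian, four-dimensional base, and leaves the terms of degree at least five undetermined. The curved case is posed in its outlook.

Theorem 5.1 below removes these restrictions and adds the following.

- The higher even terms change the Yang–Mills and gauge–Higgs actions only by replacing their coupling constant with an average of $g''$, where $g(x^2)$ is the even part of $f$.
- Each of these two sectors is non-negative for all fields if and only if $g$ is convex.
- In each degree these sectors obey upper bounds with optimal constants. For example, in the setting of [12] and for every $m\ge2$,

$$
(m-1)Y_m\le S_{\rm YM}(x^{2m})\le\frac{4^{m-1}-1}{3}\,Y_m,\qquad Y_m=\sum_{\mu<\nu}\operatorname{Tr}\big(\vartheta^{m-2}\mathscr F_{\mu\nu}^*\mathscr F_{\mu\nu}\big).
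$$

Here $\mathscr F$ is the field strength and $\vartheta$ the covariant matrix Laplacian. Two points of [12, Thm. 6.1] need correction; see Remark 5.3.

Positivity rests on classical trace inequalities. The main new step is Proposition 4.4, which combines a cubic estimate with Heinävaara's tracial joint spectral measure [8].

Section 2 introduces the triples and the sectors. Section 3 computes $D^2$ on a curved base, and Section 4 contains the trace inequalities. The main theorem is stated and proven in Section 5. Sections 6 and 7 give conclusions and open questions, and Appendix A proves an approximation lemma.

## 2. Fuzzy geometries and gauge matrix spectral triples

Let $d=p+q\ge2$ be even. Let $V$ be the irreducible Clifford module of signature $(p,q)$, with unitary gamma matrices and chirality $\gamma$. The anti-unitary charge conjugation $C$ commutes with the gamma matrices, and $C\gamma=\epsilon''\gamma C$ for a sign $\epsilon''$.

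For $I\subset\{1,\dots,d\}$, the ordered product $\gamma^I$ satisfies $(\gamma^I)^*=e_I\gamma^I$ with $e_I=\pm1$. We call $I$ odd or even according to its cardinality. There are

$$R:=2^{d-1}$$

sets of each kind. Write $\{A,B\}_\pm=AB\pm BA$. By [2], the Dirac operator of a fuzzy geometry is

$$\sum_{I\text{ odd}}\gamma^I\otimes\{K_I,\cdot\}_{e_I},\qquad K_I^*=e_IK_I\in M_N(\mathbb C).$$

As in [12], the geometry is *flat* if $K_I=0$ for $|I|>1$.

A *Yang–Mills–Higgs matrix spectral triple*, or *triple* for short, is the product of this base with a finite geometry $(M_n(\mathbb C),M_n(\mathbb C),D_F)$, $n\geq 2$. Its Hilbert space is $\mathcal H=V\otimes\mathcal K$ with $\mathcal K=M_{Nn}(\mathbb C)$, and its real structure is $J=C\otimes *$.

A self-adjoint one-form reads $\sum_I\gamma^I\otimes A_I+\gamma\otimes\phi$, where $A_I=e_IA_I^*$ and $\phi=\phi^*$ act by left multiplication. Conjugation by $J$ turns these into right multiplications. The fluctuated Dirac operator is therefore (see [12, §§4–5] for $d=4$)

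$$
D=\sum_{I\text{ odd}}\gamma^I\otimes\{K_I\otimes1_n+A_I,\cdot\}_{e_I}+\gamma\otimes\Phi,\qquad \Phi=1\otimes D_F+\{\phi,\cdot\}_{\epsilon''}.\tag{2.1}
$$

Let $\Gamma_I$ be whichever of $\gamma^I$ and $\mathrm i\gamma^I$ is Hermitian. These unitaries form an orthonormal basis of $\operatorname{End}V$ for the normalized trace. In every signature, (2.1) takes the form

$$
D=D_{\rm g}+D_{\rm h},\qquad D_{\rm g}=\sum_{I\text{ odd}}\Gamma_I\otimes y_I,\qquad D_{\rm h}=\gamma\otimes\Phi,\tag{2.2}
$$

with Hermitian $y_I$ and $\Phi$.

A *configuration* is any family $(y_I,\Phi)$ of Hermitian operators on any finite-dimensional Hilbert space $\mathcal K$. It is flat if $y_I=0$ for $|I|>1$. We prove all inequalities for configurations, so they hold for triples.

We write $\operatorname{Tr}$ for the trace on $\mathcal K$, put $\tau=\operatorname{Tr}_{\mathcal H}/\dim V$, and identify an operator $B$ on $\mathcal K$ with $1_V\otimes B$. Schatten norms are $\|B\|_r=(\tau|B|^r)^{1/r}$.

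The operator $D_{\rm g}^2$ contains only even products of gamma matrices, so

$$
D_{\rm g}^2=\vartheta+E,\qquad \vartheta=\sum_{I\text{ odd}}y_I^2,\qquad E=\sum_{\emptyset\ne I\text{ even}}\Gamma_I\otimes F_I,\tag{2.3}
$$

with Hermitian curvature components $F_I$. For integers $m\ge2$ set

$$Y_m:=\tau(\vartheta^{m-2}E^2)=\sum_I\operatorname{Tr}(\vartheta^{m-2}F_I^2).$$

On a flat base, $E=\sum_{\mu<\nu}\Gamma_\mu\Gamma_\nu\otimes[y_\mu,y_\nu]$, and $[y_\mu,y_\nu]$ is the field strength $\mathscr F_{\mu\nu}$ of [12] up to a phase.

**Definition 2.1.** Let $f$ be a smooth real function with $f(0)=0$. Write $f(x)=g(x^2)+f_{\rm o}(x)$, with $f_{\rm o}$ odd and $g$ smooth on $[0,\infty)$. The *sectors* of the action are

$$
\begin{aligned}
S_\vartheta&=\operatorname{Tr}g(\vartheta),& S_{\rm YM}&=\tau g(D_{\rm g}^2)-\operatorname{Tr}g(\vartheta),\\
S_{\rm H}&=\operatorname{Tr}g(\Phi^2),& S_{\rm gH}&=\tau g(D^2)-\tau g(D_{\rm g}^2)-\operatorname{Tr}g(\Phi^2),
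\end{aligned}
$$

and $S_{\rm odd}=\tau f_{\rm o}(D)$.

By construction, the five sectors add up to $\tau f(D)$. The next lemma, proven in Appendix A, lets us test optimality on configurations.

**Lemma 2.2.** *Fix the signature, $n\ge2$ and a configuration $c$. Choose finitely many functionals $S$ among the sectors, $Y_m$, $\operatorname{Tr}\vartheta^{r/2}$ and $\operatorname{Tr}|\Phi|^r$ with $r>0$. Then there are triples with fluctuated Dirac operators $D_N$, flat if $c$ is flat, such that each chosen $S$ satisfies*

$$\frac{S(D_N)}{2Nn}\to S(c)\qquad(N\to\infty).$$

## 3. The square of the Dirac operator on a curved base

**Lemma 3.1.** *Every configuration satisfies $\tau D=0$, $\tau D^3=3\tau(D_{\rm h}E)$, and*

$$
\tau D^2=\operatorname{Tr}(\vartheta+\Phi^2),\qquad
\tau D^4=\operatorname{Tr}(\vartheta+\Phi^2)^2+Y_2+\sum_I\|[y_I,\Phi]\|_2^2 .
$$

*Proof.* Since $\gamma$ anticommutes with the odd $\Gamma_I$,

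$$D^2=\vartheta+\Phi^2+E+\sum_{I\text{ odd}}\Gamma_I\gamma\otimes[y_I,\Phi].$$

The Clifford factors in this expansion are orthonormal. This gives $\tau D^2$ and $\tau D^4=\|D^2\|_2^2$.

Conjugation by $\gamma$ fixes $D_{\rm h}$ and changes the sign of $D_{\rm g}$. Hence words with an odd number of letters $D_{\rm g}$ are traceless. Odd powers of $D_{\rm h}$ and the operator $D_{\rm h}\vartheta$ are traceless because $\gamma$ is. The other two identities follow. ∎

In dimension four, the $\Gamma_I$ with $|I|=3$ are the matrices $\pm\mathrm i\Gamma_\mu\gamma$. Thus

$$D_{\rm g}=\sum_\mu\big(\Gamma_\mu\otimes y_\mu+\mathrm i\Gamma_\mu\gamma\otimes z_\mu\big),$$

where the Hermitian operators $z_\mu$ form the fluctuated matrix spin connection. Fix the sign of the Levi-Civita symbol by $\Gamma_\mu\Gamma_\nu\gamma=\frac12\sum_{\alpha,\beta}\varepsilon_{\mu\nu\alpha\beta}\Gamma_\alpha\Gamma_\beta$ for $\mu\ne\nu$. The next lemma puts the square computed in [12, Prop. 4.7] into orthogonal form.

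**Lemma 3.2.** *For $d=4$ one has $E=\sum_{\mu<\nu}\Gamma_\mu\Gamma_\nu\otimes G_{\mu\nu}+\gamma\otimes M$, where*

$$
G_{\mu\nu}=[y_\mu,y_\nu]+[z_\mu,z_\nu]+\mathrm i\sum_{\alpha,\beta}\varepsilon_{\mu\nu\alpha\beta}\{y_\alpha,z_\beta\}_+,\qquad M=\mathrm i\sum_\mu[y_\mu,z_\mu].
$$

*Proof.* Multiplying out gives

$$D_{\rm g}^2=\sum_{\mu,\nu}\Big(\Gamma_\mu\Gamma_\nu\otimes(y_\mu y_\nu+z_\mu z_\nu)+\mathrm i\Gamma_\mu\Gamma_\nu\gamma\otimes(y_\mu z_\nu-z_\mu y_\nu)\Big).$$

The terms with $\mu=\nu$ add up to $\vartheta+\gamma\otimes M$. For $\mu\neq\nu$, the product $\Gamma_\mu\Gamma_\nu$ is antisymmetric. The first summand then gives the two commutators. The second gives $\sum_{\mu\ne\nu}\mathrm i\Gamma_\mu\Gamma_\nu\gamma\otimes\{y_\mu,z_\nu\}_+$, which is the $\varepsilon$-term. ∎

## 4. Traces of functions of $D$

### 4.1. Convexity

In Lemmas 4.1 and 4.2 and Proposition 4.4, the space $V$ may be any finite-dimensional Hilbert space, with $\tau$ normalized as before, and $\vartheta$ may be any positive semidefinite operator on $\mathcal K$.

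**Lemma 4.1.** *For Hermitian $B$ and $\alpha,\beta\ge0$,*

$$\tau(\vartheta^\alpha B\vartheta^\beta B)\le\tau(\vartheta^{\alpha+\beta}B^2).$$

*Proof.* Expand in an eigenbasis of $\vartheta$ and use $s^\alpha t^\beta+s^\beta t^\alpha\le s^{\alpha+\beta}+t^{\alpha+\beta}$. ∎

**Lemma 4.2.** *Let $L=\sum_{i=1}^\rho U_i\otimes L_i$ with orthonormal unitaries $U_i$, and let $Q=\sum_iL_i^*L_i$. Then $L^*L\le\rho Q$. If $g$ is continuous and convex on $[0,\infty)$ with $g(0)=0$, then*

$$\tau g(L^*L)\le\rho^{-1}\operatorname{Tr}g(\rho Q).$$

*In particular, $\|L\|_r\le\rho^{1/2-1/r}\|Q^{1/2}\|_r$ for real $r\ge2$.*

*Proof.* The first claim follows from $\|L\xi\|\le\sum_i\|L_i\xi\|$ and Cauchy–Schwarz.

For the second, restrict to the support of $Q$ and write $L^*L=(\rho Q)^{1/2}B(\rho Q)^{1/2}$ with $0\le B\le1$. The normalized partial trace of $L^*L$ over $V$ is $Q$, so that of $B$ is $1/\rho$. Moreover, $L^*L$ has the same eigenvalues as $B^{1/2}\rho QB^{1/2}$.

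We now use the argument of Brown and Kosaki [4]. For a unit eigenvector $\xi$ of the latter operator, Jensen's inequality gives

$$g\big(\langle B^{1/2}\xi,\rho Q\,B^{1/2}\xi\rangle\big)\le\langle B^{1/2}\xi,g(\rho Q)B^{1/2}\xi\rangle,$$

where the missing mass $1-\|B^{1/2}\xi\|^2$ is placed at $0$. Summing over an eigenbasis yields

$$\tau g(L^*L)\le\tau(Bg(\rho Q))=\rho^{-1}\operatorname{Tr}g(\rho Q).$$

The last claim is the case $g(t)=t^{r/2}$. ∎

**Lemma 4.3.** *If $g$ is continuous and convex on $[0,\infty)$ with $g(0)=0$, then the expressions $S_{\rm YM}$ and $S_{\rm gH}$ are non-negative.*

*Proof.* The functional $A\mapsto\tau g(A)$ is convex and unitarily invariant. It therefore cannot increase when $A$ is replaced by an average of unitary conjugates.

The average of $\Gamma_ID_{\rm g}^2\Gamma_I$ over all $I$ is $\vartheta$, so $S_{\rm YM}\ge0$. The average of $D^2$ and $\gamma D^2\gamma$ is $D_{\rm g}^2+D_{\rm h}^2$, so

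$$\tau g(D^2)\ge\tau g(D_{\rm g}^2+D_{\rm h}^2)\ge\tau g(D_{\rm g}^2)+\tau g(D_{\rm h}^2).$$

The last step is Rotfel'd's inequality [13]. To verify it, take the row $T=(D_{\rm g}\ \ D_{\rm h})$. Then $TT^*=D_{\rm g}^2+D_{\rm h}^2$ has the same non-zero eigenvalues as $T^*T$. Averaging $T^*T$ with its conjugate by $\operatorname{diag}(1,-1)$ gives $D_{\rm g}^2\oplus D_{\rm h}^2$. ∎

### 4.2. Powers of the gauge part

**Proposition 4.4.** *Let $\rho\ge2$ be an integer. Let $E=\sum_{i=1}^{\rho-1}U_i\otimes F_i$, where the $F_i$ are Hermitian and the $U_i$ are traceless, orthonormal, Hermitian unitaries. Suppose that $A=\vartheta+E$ satisfies $0\le A\le\rho\vartheta$. Then, for every integer $m\ge2$ and $Y=\tau(\vartheta^{m-2}E^2)$,*

$$(m-1)\,Y\le\tau A^m-\tau\vartheta^m\le\frac{\rho^{m-1}-1}{\rho-1}\,Y.$$

*Proof.* We use $\tau(\vartheta^kE)=0$ and the identity

$$
t^m-s^m-ms^{m-1}(t-s)=(t-s)^2\sum_{k=0}^{m-2}(m-1-k)\,t^ks^{m-2-k}.\tag{4.1}
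$$

*Step 1: the lower bound.* For $s,t\geq0$, the right side of (4.1) is at least $(m-1)s^{m-2}(t-s)^2$. Let $P_t$ and $Q_s$ be the spectral projections of $A$ and $\vartheta$. Multiply this inequality by $\tau(P_tQ_s)\ge0$ and sum over $s$ and $t$, as in Klein's inequality. The result is $\tau A^m-\tau\vartheta^m\ge(m-1)Y$.

For $m=2$ both bounds are equalities. Assume $m\ge3$ from now on.

*Step 2: words with three letters $E$.* We claim that

$$
|\tau(\vartheta^\alpha E\vartheta^\beta E\vartheta^\delta E)|\le(\rho-2)Y\qquad(\alpha,\beta,\delta\ge0,\ \ \alpha+\beta+\delta=m-3).\tag{4.2}
$$

If $\rho=2$, the left side vanishes because $U_1^3=U_1$ is traceless. So let $\rho\ge3$.

Let $\mathcal L$ be the space of operators $L=\sum_{i=1}^{\rho-1}U_i\otimes L_i$ with arbitrary $L_i$. Give it the Hilbert seminorm $|L|_\vartheta^2=\tau(L^*\vartheta L)$. Lemma 4.2, applied to $L^*$, gives $LL^*\le(\rho-1)\sum_iL_iL_i^*$. Since $A\ge0$ has normalized partial trace $\vartheta$,

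$$0\le\tau(L^*AL)\le(\rho-1)\operatorname{Tr}\Big(\vartheta\sum_iL_iL_i^*\Big)=(\rho-1)|L|_\vartheta^2 .$$

Hence $-|L|^2_\vartheta\le\tau(L^*EL)\le(\rho-2)|L|_\vartheta^2$. This form is Hermitian and $\rho-2\ge1$, so

$$|\tau(L^*EL')|\le(\rho-2)\,|L|_\vartheta\,|L'|_\vartheta\qquad(L,L'\in\mathcal L).$$

By cyclicity we may assume that $\alpha$ is the largest exponent in (4.2). Take

$$L=\vartheta^\beta E\,\vartheta^{(\alpha+\delta-\beta)/2},\qquad L'=\vartheta^\delta E\,\vartheta^{(\alpha+\beta-\delta)/2}.$$

All exponents are non-negative, and $\tau(L^*EL')$ is the trace in (4.2). By Lemma 4.1,

$$|L|_\vartheta^2=\tau(\vartheta^{\alpha+\delta-\beta}E\vartheta^{2\beta+1}E)\le Y,$$

and likewise $|L'|_\vartheta^2\le Y$. This proves (4.2).

*Step 3: passing to a measure.* Heinävaara's theorem [8] states the following. For Hermitian matrices $X,X'$ there is a positive measure $\mu$ on $\mathbb R^2$ such that

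$$\operatorname{Tr}\tilde h(\lambda X+\lambda'X')=\int h(\lambda s+\lambda'e)\,\mathrm d\mu(s,e),\qquad \tilde h(x)=\int_0^1h(xt)\frac{1-t}{t}\,\mathrm dt .$$

This holds for all real $\lambda,\lambda'$ and all measurable $h$ with $h(t)/t$ locally integrable.

For $h(t)=t_\pm^m$ one has $\tilde h=h/(m(m+1))$. Taking $X=\vartheta$ and $X'=E$, and rescaling $\mu$, we obtain

$$\tau(\lambda\vartheta+\lambda'E)_\pm^m=\int(\lambda s+\lambda'e)_\pm^m\,\mathrm d\mu .$$

The operators $A$ and $\rho\vartheta-A$ have no negative part. Therefore $t:=s+e$ satisfies $0\le t\le\rho s$ almost everywhere.

We also obtain $\tau(\lambda\vartheta+\lambda'E)^m=\int(\lambda s+\lambda'e)^m\,\mathrm d\mu$, with all moments of order $m$ absolutely convergent. Comparing coefficients shows that

$$\nu_k:=\int s^{m-k}e^k\,\mathrm d\mu$$

is the average of $\tau$ over the words with $k$ letters $E$ and $m-k$ letters $\vartheta$. Lemma 4.1 and (4.2) now give

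$$\nu_0=\tau\vartheta^m,\qquad\nu_1=0,\qquad\nu_2\le Y,\qquad\nu_3\le(\rho-2)Y.\tag{4.3}$$

*Step 4: a cubic majorant.* By (4.1) with $m-1$ in place of $m$,

$$t^{m-1}=s^{m-1}+(m-1)s^{m-2}e+e^2P(s,t),\tag{4.4}$$

where $P$ is homogeneous of degree $m-3$ with non-negative coefficients. For $0\le t\le\rho s$ we thus have $P(s,t)\le cs^{m-3}$, where $c=P(1,\rho)$. Multiplying by $t=s+e\ge0$ gives

$$t^m\le s^m+ms^{m-1}e+(m-1+c)s^{m-2}e^2+cs^{m-3}e^3 .$$

Integrating and using (4.3), we find

$$\tau A^m-\tau\vartheta^m\le\big(m-1+c(\rho-1)\big)Y.$$

Evaluating (4.4) at $s=1$, $t=\rho$ shows that this constant equals $(\rho^{m-1}-1)/(\rho-1)$. ∎

### 4.3. Words containing the Higgs field

**Lemma 4.5.** *Suppose that at most $\rho$ of the $y_I$ are non-zero. Let $W$ be a word with $2j\ge2$ letters $D_{\rm g}$ and $k\ge1$ letters $D_{\rm h}$, and put $r=2j+k$. Then*

$$|\tau W|\le\rho^{j-1}\,\|\vartheta^{1/2}\|_r^{2j}\,\|\Phi\|_r^k .$$

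*Proof.* By continuity we may assume that $\Phi$ is invertible. Write $D_{\rm h}=U|\Phi|$, with $U$ unitary and commuting with $|\Phi|$. Up to cyclic order, $W=\prod_{i=1}^{2j}|\Phi|^{k_i}U^{k_i}D_{\rm g}$ with $\sum_i k_i=k$.

We collect the powers of $|\Phi|$ by complex interpolation; similar arguments appear in [1]. On the simplex $\{s_i\ge0,\ \sum_i s_i=k\}$ consider

$$h(s)=\sup_{t\in\mathbb R^{2j}}\Big|\tau\prod_{i=1}^{2j}|\Phi|^{s_i+\mathrm it_i}U^{k_i}D_{\rm g}\Big|.$$

The three lines theorem shows that $h$ is log-convex along every segment. Hence $|\tau W|$ is at most the value of $h$ at some vertex. By cyclicity, each trace at a vertex has the form

$$\tau\Big(U_1\,\big(|\Phi|^{k/2}D_{\rm g}\big)\,U_2D_{\rm g}\cdots U_{2j}\,\big(D_{\rm g}|\Phi|^{k/2}\big)\Big)$$

with unitaries $U_i$ and $2j-2$ inner letters $D_{\rm g}$.

Apply Hölder's inequality with exponent $r$ for the inner letters and exponent $\sigma=2r/(k+2)\ge2$ for the two bracketed factors. Lemma 4.2 and Hölder's inequality give

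$$\|D_{\rm g}\|_r\le\rho^{\frac12-\frac1r}\|\vartheta^{1/2}\|_r,$$

$$\big\|D_{\rm g}|\Phi|^{k/2}\big\|_\sigma\le\rho^{\frac12-\frac1\sigma}\big\|\vartheta^{1/2}|\Phi|^{k/2}\big\|_\sigma\le\rho^{\frac12-\frac1\sigma}\|\vartheta^{1/2}\|_r\|\Phi\|_r^{k/2}.$$

The other bracketed factor is the adjoint of this one. The reciprocals of the $2j$ exponents sum to $1$, so the total power of $\rho$ is $j-1$. ∎

## 5. The spectral action for Yang–Mills–Higgs matrix spectral triples to all orders

**Theorem 5.1.** *Consider Yang–Mills–Higgs matrix spectral triples over a fuzzy base, flat or curved, of any even dimension $d$ and any signature. Let $R=2^{d-1}$, and let $f$ and $g$ be as in Definition 2.1.*

**(a) Exact form.** *For each $D$ there are continuous, compactly supported functions $\eta_{\rm YM},\eta_{\rm gH}\ge0$ on $[0,\infty)$, independent of $f$, such that*

$$
\frac{\operatorname{Tr}_{\mathcal H}f(D)}{\dim V}=\operatorname{Tr}g(\vartheta)+\operatorname{Tr}g(\Phi^2)+\underbrace{\int_0^\infty g''\eta_{\rm YM}}_{S_{\rm YM}}+\underbrace{\int_0^\infty g''\eta_{\rm gH}}_{S_{\rm gH}}+S_{\rm odd}.
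$$

*Their total masses are*

$$\int\eta_{\rm YM}=\tfrac12Y_2,\qquad\int\eta_{\rm gH}=\operatorname{Tr}(\vartheta\Phi^2)+\tfrac12\sum_I\|[y_I,\Phi]\|_2^2 .$$

**(b) Positivity.** *Fix the signature and $n$. Each of $S_{\rm YM}$ and $S_{\rm gH}$ is non-negative on all triples if and only if $g$ is convex on $[0,\infty)$. Each of $S_\vartheta$ and $S_{\rm H}$ is non-negative on all triples if and only if $g\ge0$ there. These conditions are already necessary for flat bases.*

**(c) The Yang–Mills sector.** *For every integer $m\ge2$,*

$$
(m-1)Y_m\le S_{\rm YM}(x^{2m})\le\frac{R^{m-1}-1}{R-1}\,Y_m,\qquad Y_m\le(R-1)\operatorname{Tr}\vartheta^m.\tag{5.1}
$$

*On a flat four-dimensional base, the upper bounds improve to*

$$
S_{\rm YM}(x^{2m})\le\frac{4^{m-1}-1}{3}\,Y_m,\qquad Y_m\le\frac32\operatorname{Tr}\vartheta^m.\tag{5.2}
$$

**(d) The coupling to the Higgs field.** *Let $r\ge3$ be an integer, $u=\|\vartheta^{1/2}\|_r$ and $v=\|\Phi\|_r$. Then*

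$$
\big|S_{\rm gH}(x^r)+S_{\rm odd}(x^r)\big|\le\sum_{0<2j<r}\binom r{2j}R^{j-1}u^{2j}v^{r-2j}.\tag{5.3}
$$

*One of the two terms on the left vanishes, according to the parity of $r$. On a flat base, $R$ may be replaced by $d$.*

**(e) Optimality.** *Fix the signature and $n$. For each upper bound in (5.1), (5.2) and (5.3), the ratio of the two sides tends to $1$ along a sequence of triples with $N\to\infty$, flat in the case of (5.2). In (5.3) one can also prescribe the limit of $v/u$ in $(0,\infty)$. The best lower constant in (5.1) lies between $m-1$ and $m$.*

*Proof.* (a) The sectors $S_{\rm YM}$ and $S_{\rm gH}$ are linear in $g$ and make sense for any continuous $g$. Both vanish for $g(t)=t$, by (2.3) and Lemma 3.1.

Define $\eta_{\rm YM}(s)$ and $\eta_{\rm gH}(s)$ as their values for $g(t)=(t-s)_+$. These functions are continuous, vanish for large $s$, and are non-negative by Lemma 4.3. The representation follows from Taylor's formula

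$$g(t)=g'(0)t+\int_0^\infty(t-s)_+\,g''(s)\,\mathrm ds.$$

Taking $g(t)=t^2/2$ and using Lemma 3.1 gives the masses. (The function $\eta_{\rm YM}$ is Koplienko's spectral shift function [10] for the pair $\vartheta$, $D_{\rm g}^2$.)

(b) Sufficiency is Lemma 4.3 for the first two sectors and is clear for the others. By Lemma 2.2, necessity can be tested on flat configurations. In the examples below, operators not mentioned are zero.

Scalar $y_1$, or scalar $\Phi$, shows that $g\ge0$ is necessary for $S_\vartheta$, or for $S_{\rm H}$.

For $S_{\rm YM}$, take $y_1=\alpha\sigma_1$ and $y_2=\beta\sigma_2$, with Pauli matrices and real $\alpha,\beta$. Then $\vartheta=\alpha^2+\beta^2$, and $E$ has eigenvalues $\pm2\alpha\beta$ with equal multiplicities. So

$$S_{\rm YM}=g\big((\alpha+\beta)^2\big)+g\big((\alpha-\beta)^2\big)-2g(\alpha^2+\beta^2).$$

Non-negativity for all $\alpha,\beta$ is midpoint convexity of $g$, hence convexity.

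For $S_{\rm gH}$, let $\xi_1,\dots,\xi_4$ be an orthonormal basis of $\mathbb C^4$. Put

$$T_1=(\alpha\xi_1+\beta\xi_2)\xi_3^*,\qquad T_2=(\alpha\xi_1-\beta\xi_2)\xi_4^*,$$

and take $y_1=T_1+T_1^*$ and $\Phi=T_2+T_2^*$. Then $D=T+T^*$ with $T=\Gamma_1\otimes T_1+\gamma\otimes T_2$. One has $T^2=0$ and $TT^*=\operatorname{diag}(2\alpha^2,2\beta^2,0,0)$. Consequently

$$S_{\rm gH}=2\big(g(2\alpha^2)+g(2\beta^2)-2g(\alpha^2+\beta^2)\big),$$

and convexity is again necessary.

(c) Lemma 4.2 gives $0\le D_{\rm g}^2\le R\vartheta$, and $E$ has $R-1$ components. Proposition 4.4 with $\rho=R$ yields the first part of (5.1). By Lemma 4.1,

$$Y_m+\operatorname{Tr}\vartheta^m=\tau(\vartheta^{m-2}D_{\rm g}D_{\rm g}^2D_{\rm g})\le R\,\tau(\vartheta^{m-2}D_{\rm g}\vartheta D_{\rm g})\le R\operatorname{Tr}\vartheta^m,$$

which is the second part.

Now let the base be flat and $d=4$. Lemma 4.2 gives $D_{\rm g}^2\le4\vartheta$. The operator $D_{\rm g}^2$ preserves $V_\pm\otimes\mathcal K$, where $V_\pm\cong\mathbb C^2$ are the eigenspaces of $\gamma$.

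For $\mu\ne\nu$, the matrix $\Gamma_\mu\Gamma_\nu$ is orthogonal to $1$ and to $\gamma$, so it is traceless on each $V_\pm$. On $V_\pm\otimes\mathcal K$, the operator $E$ therefore expands in the three Pauli matrices. Apply Proposition 4.4 with $\rho=4$ on each of the two spaces and average. This gives the first part of (5.2).

For the second part, use the operator inequalities

$$[y_\mu,y_\nu]^*[y_\mu,y_\nu]\le2\big(y_\nu y_\mu^2y_\nu+y_\mu y_\nu^2y_\mu\big),\qquad \vartheta^2\le4\sum_\nu y_\nu^4 .$$

They imply

$$\sum_{\mu<\nu}[y_\mu,y_\nu]^*[y_\mu,y_\nu]\le2\sum_\nu\big(y_\nu\vartheta y_\nu-y_\nu^4\big)\le2\sum_\nu y_\nu\vartheta y_\nu-\tfrac12\vartheta^2 .$$

Taking the trace against $\vartheta^{m-2}$ and using Lemma 4.1 gives $Y_m\le\frac32\operatorname{Tr}\vartheta^m$.

(d) For either parity of $r$, the quantity to be bounded is $\tau D^r-\tau D_{\rm g}^r-\tau D_{\rm h}^r$. This is the sum of the traces of all words of length $r$ that contain both letters. Words with an odd number of letters $D_{\rm g}$ are traceless. Apply Lemma 4.5 to the others, with $\rho=R$, or with $\rho=d$ on a flat base.

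(e) By Lemma 2.2, it suffices to find configurations that give equality with both sides non-zero. This also applies to (5.3), since its right side is continuous and homogeneous of degree one in $(u^r,v^r)$.

Take $\mathcal K=V$, and let a bar denote entrywise conjugation in an orthonormal basis. Under $V\otimes V\cong\operatorname{End}V$, the operator $\Gamma_I\otimes\bar\Gamma_I$ acts by $T\mapsto\Gamma_IT\Gamma_I$. Each of the $2R$ basis elements $\Gamma_{I'}$ is an eigenvector. Its eigenvalue $\pm1$ is multiplicative in $I$ under symmetric difference.

The sum of these eigenvalues over odd $I$ thus vanishes unless $\Gamma_{I'}$ commutes with all even products. That happens only for $\Gamma_{I'}=1$ and $\Gamma_{I'}=\pm\gamma$, where the sum is $R$ and $-R$, respectively.

For $\alpha,\beta>0$ choose

$$y_I=\alpha R^{-1/2}\,\bar\Gamma_I\quad(I\text{ odd}),\qquad\Phi=\beta\bar\gamma .$$

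Then $\vartheta=\alpha^2$, $|\Phi|=\beta$, and $D_{\rm g}$ commutes with $D_{\rm h}$. The operator $D_{\rm g}$ has eigenvalues $\pm\alpha\sqrt R$ on the vectors $1$ and $\gamma$, and vanishes on their orthogonal complement. On both vectors $D_{\rm h}=\beta$. Hence

$$\tau(D_{\rm g}^{2j}D_{\rm h}^k)=\dim V\cdot R^{j-1}\alpha^{2j}\beta^k\qquad(j\ge1,\ k\ge0).$$

This is equality in (5.3), with $v/u=\beta/\alpha$. It also gives

$$S_{\rm YM}(x^{2m})=(R^{m-1}-1)\operatorname{Tr}\vartheta^m,\qquad Y_m=(R-1)\operatorname{Tr}\vartheta^m,$$

which is equality in both upper bounds of (5.1).

For (5.2), take $d=4$ and $y_\mu=\frac12\bar\Gamma_\mu$, so that $\vartheta=1$. The four commuting involutions $\Gamma_\mu\otimes\bar\Gamma_\mu$ take each of the sixteen sign patterns once. So $D_{\rm g}^2$ has eigenvalues $4,1,0$ with relative multiplicities $\frac18,\frac12,\frac38$. It follows that

$$Y_m=\tfrac32\operatorname{Tr}\vartheta^m,\qquad S_{\rm YM}(x^{2m})=\tfrac12(4^{m-1}-1)\operatorname{Tr}\vartheta^m,$$

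which is equality in both parts of (5.2).

Finally, using matrix units on $\mathbb C^3$, take $y_1=e_{12}+e_{21}$ and $y_2=\delta(e_{23}+e_{32})$. Then $\vartheta=\operatorname{diag}(1,1+\delta^2,\delta^2)$ and $\tau D_{\rm g}^{2m}=2(1+\delta^2)^m$. Therefore

$$S_{\rm YM}(x^{2m})=(1+\delta^2)^m-1-\delta^{2m},\qquad Y_m=\delta^2+\delta^{2m-2}.$$

For $m\ge3$ the ratio tends to $m$ as $\delta\to0$, and for $m=2$ it equals $1$. ∎

Lemmas 3.1 and 3.2 make part (a) explicit for quartic polynomials.

**Corollary 5.2.** *Let $f(x)=\frac12\sum_{i=1}^4a_ix^i$, so that $g(t)=\frac12(a_2t+a_4t^2)$. On every four-dimensional base, flat or curved, and in every signature,*

$$
\begin{aligned}
\tfrac14\operatorname{Tr}_{\mathcal H}f(D)={}&\operatorname{Tr}g(\vartheta)+\operatorname{Tr}g(\Phi^2)+\frac{a_4}4\sum_{\mu,\nu}\|G_{\mu\nu}\|_2^2+\frac{a_4}2\|M\|_2^2\\
&+a_4\operatorname{Tr}(\vartheta\Phi^2)+\frac{a_4}2\sum_\mu\Big(\|[y_\mu,\Phi]\|_2^2+\|[z_\mu,\Phi]\|_2^2\Big)+\frac{3a_3}2\operatorname{Tr}(\Phi M).
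\end{aligned}
$$

**Remark 5.3.** For $z_\mu=0$ this reproduces the Laplacian, Higgs and Yang–Mills sectors of [12, Thm. 6.1]. The gauge–Higgs sector becomes

$$S_{\rm gH}=2a_4\operatorname{Tr}(\vartheta\Phi^2)-a_4\sum_\mu\operatorname{Tr}(y_\mu\Phi y_\mu\Phi).$$

The first term is missing from the arXiv text of [12]. It is lost in Eq. (6.3) there, whose two sides have opposite signs when $\Phi=1$. Also, the positivity of $S_\vartheta$ and $S_{\rm H}$ stated there for $a_4\ge0$ requires $a_2\ge0$ as well, by part (b).

**Remark 5.4.** Taking $y_\mu=\bar\Gamma_\mu\otimes B_\mu$ in (5.2) gives, for Hermitian matrices $B_\mu$ and independent uniform signs $\varepsilon_\mu$,

$$\mathbb E\operatorname{Tr}\Big(\sum_{\mu=1}^4\varepsilon_\mu B_\mu\Big)^{2m}\le\frac{4^{m-1}+1}2\operatorname{Tr}\Big(\sum_{\mu=1}^4B_\mu^2\Big)^m .$$

Equality holds when all $B_\mu$ coincide. This is the noncommutative Khintchine inequality with the best constant for four summands. Buchholz's constant $(2m-1)!!$ [5] is optimal when the number of summands is unrestricted.

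## 6. Conclusions

The Yang–Mills–Higgs structure found in [12] extends to curved bases, to every even dimension and signature, and to all orders. In dimension four, the matrix spin connection modifies the field strength to $G_{\mu\nu}$. It also creates one further component $M$, which couples to the Higgs field in degree three.

Convexity of $g$ is the exact all-order replacement for the condition $a_4\ge0$ in the Yang–Mills and gauge–Higgs sectors. The terms left undetermined in [12] are controlled degree by degree by (5.1)–(5.3), with constants independent of $N$ and $n$.

## 7. Outlook

Three questions about constants remain open.

- We have located the best lower constant in (5.1) only within $[m-1,m]$ for $m\ge3$.
- We have not determined the analogue of (5.2) for flat bases of dimension at least six.
- Inequality (5.3) is optimal over all bases, but we do not claim that its flat version is. For $d=4$ and even $r$, the extremal configuration of (5.2) with $\Phi=\beta\bar\gamma$ produces the coefficients $(4^{j-1}+1)/2$ in place of $4^{j-1}$. In that case the loss is therefore less than a factor of two.

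## Appendix A. Proof of Lemma 2.2

*Step 1: the matrices in (2.1) are unrestricted.* Let $\mathcal I$ be the family of all odd sets, or of all singletons in the flat case. For large $N$, choose the $K_I$, $I\in\mathcal I$, so that they and $1_N$ are linearly independent.

The tuples $(B[K_I,T])_{I\in\mathcal I}$, with $B,T\in M_N(\mathbb C)$, span a sub-bimodule of $\mathbb C^{\mathcal I}\otimes M_N(\mathbb C)$, by the Leibniz rule. Every such sub-bimodule has the form $Z\otimes M_N(\mathbb C)$ for a subspace $Z$. If a linear form $\lambda$ annihilates $Z$, then $\sum_I\lambda_IK_I$ is central, so $\lambda=0$. Thus $Z=\mathbb C^{\mathcal I}$.

It follows that the $A_I$ in (2.1) can be chosen freely, subject to $A_I^*=e_IA_I$.

If $D_F$ is not scalar, the elements $a[D_F,a']$ span a non-zero ideal of $M_n(\mathbb C)$, hence all of it. So $\phi$ can be any Hermitian matrix. The two choices are independent, since they come from commutators with $T\otimes1_n$ and with $1_N\otimes a'$, respectively.

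Letting $D_F\to0$ at fixed $N$, we see that triples approximate every configuration on $M_{Nn}(\mathbb C)$ of the form

$$y_I=\{P_I,\cdot\}_{e_I}\quad(I\in\mathcal I),\qquad\Phi=\{\phi,\cdot\}_{\epsilon''},\tag{A.1}$$

with arbitrary Hermitian $P_I$ and $\phi$. The chosen functionals are continuous, so it suffices to work with (A.1).

*Step 2: block decomposition.* Let $c=(y_I^0,\Phi^0)$ act on $\mathbb C^k$. Put $\ell=Nn-k$, $P_I=y_I^0\oplus0_\ell$ and $\phi=\Phi^0\oplus0_\ell$. Configuration (A.1) preserves the four blocks of $M_{k+\ell}(\mathbb C)$, and each functional $S$ is additive over them.

- The $\ell\times\ell$ block carries the zero configuration and contributes $0$.
- The $k\times k$ block contributes an amount independent of $N$.
- The $k\times\ell$ block carries $\ell$ copies of $c$ and contributes $\ell\,S(c)$.
- The $\ell\times k$ block also contributes $\ell\,S(c)$. Indeed, the anti-unitary $J$ exchanges the two off-diagonal blocks and commutes with $D_{\rm g}$, $D_{\rm h}$ and $\vartheta$.

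The total is $2(Nn-k)S(c)+O(1)$, which proves the lemma. ∎
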